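# Asymptotic Flatness of the Curvature Profile in Two-Dimensional CDT Quantum Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo measurements of the quantum Ricci curvature in two-dimensional Causal Dynamical Triangulations (CDT) show a slowly rising curvature profile. It has been interpreted as a universal, nonclassical "quantum flatness", and also as negative curvature. We settle the large-scale behaviour analytically, at infinite volume and for the link distance. As the sphere radius grows, the profile agrees up to a vanishing error with that of a flat normed plane, and becomes constant on every range of comparable scales. Its limit points lie between 49/32 and 13/8. The quantum Ricci curvature therefore tends to zero, both after averaging over directions and in the time direction. The proof rests on an exact description of a growing geodesic ball as an order-preserving Markov chain, which controls the sphere at each individual radius.

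## 1 Introduction

The quantum Ricci curvature of Klitgaard and Loll [1] assigns a scale-dependent curvature to a nonsmooth geometry. One takes two spheres of radius $\delta$ whose centres are a distance $\delta$ apart, and divides the average distance between their points by $\delta$. The resulting *curvature profile* is constant on a flat plane. On a round sphere it initially decreases, and on a hyperbolic plane it increases towards 3. It has been measured in several models of quantum gravity, including four-dimensional CDT [2].

Brunekreef and Loll [3] measured the profile of two-dimensional CDT [4] on a torus, for $\delta\le 40$. After removing topological effects they found a single rising curve. They concluded that the infinitely extended quantum geometry has a universal, non-constant profile with no classical counterpart, which they called quantum flatness. They left open its analytical origin, and whether the time direction is Ricci-flat. Van der Duin and Loll [5] confirmed the rise, found it to be concave, and read it as a negative average quantum Ricci curvature. A curvature based on sphere volumes, on the other hand, was measured to be compatible with zero [6]. To our knowledge there is no analytical result on the profile.

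The closest rigorous work builds on the correspondence between causal triangulations and trees [7]. Curien, Hutchcroft and Nachmias [8] proved that the slice at height $r$ has diameter $o(r)$, but at least $r^{1-o(1)}$. Spatial and temporal lengths must therefore be rescaled differently.

We prove that, at large scales, the profile is that of a flat plane with a norm. The rise seen in simulations cannot survive in any scaling limit of the infinite-volume profile.

The main difficulty is that the observable uses spheres of one exact radius. A sphere occupies a vanishing fraction of the volume, so knowing distances up to $o(\delta)$ does not tell us how its vertices are distributed. For word metrics on $\mathbb Z^d$, this distribution is the cone measure of a norm [9]. We obtain the same conclusion for CDT by growing the ball one layer at a time. This process differs from the slice-by-slice growth of [10], and it preserves a partial order. Monotonicity then converts averages over radii into statements at a fixed radius, an idea we borrow from attractive particle systems [11].

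Sec. 2 introduces the infinite triangulation, and Sec. 3 defines the observables and states the theorem. The growth process is constructed in Sec. 4 and applied to distances and spheres in Sec. 5. In Sec. 6 we evaluate the profiles. Sec. 7 summarises what has and has not been shown. The passage from the torus to infinite volume is treated in Appendix A.

## 2 Two-dimensional CDT at infinite volume

Consider causal triangulations $T$ of the torus with $\tau$ slices and $N_2$ triangles, weighted by the inverse order $1/C_T$ of the automorphism group. Let $d$ be the link distance. As $N_2\to\infty$, the neighbourhood of a uniformly chosen vertex converges to that of the root in the following *CDT plane* (Appendix A).

The vertices are pairs $(t,i)\in\mathbb Z^2$, with root $o=(0,0)$. Spacelike edges join consecutive vertices of each slice $t$. The future neighbours of a vertex form an interval of the next slice, and consecutive vertices share exactly one of them. A vertex with $t\ge0$ has $1+\xi$ future neighbours, and a vertex with $t\le0$ has $1+\xi$ past neighbours. All the $\xi$ are independent, with $\Pr(\xi=k)=2^{-k-1}$ for $k\geq0$. The law is invariant under reflections of space and of time.

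A *timelike line* is a path with exactly one vertex on each slice. It is a geodesic, and it separates the plane. Let $\ell_k(t)$ be the timelike line that starts at $(0,k)$ and always takes the leftmost neighbour when moving away from slice 0. Let $\tilde\ell_k(t)$ be the analogous rightmost line. We fix the labels by $\ell_0(t)=0$. Four facts will be used.

**(F1) Branching.** In each time direction, $\ell_{k+1}-\ell_k$ is a Galton–Watson process with offspring law $\xi$, which has mean 1 and variance 2. It is extinct at time $t$ with probability $|t|/(|t|+1)$. The corresponding trees are independent and identically distributed in $k$ and determine the plane, so the shift $k\mapsto k+1$ is ergodic. The light-cone width $\tilde\ell_k(t)-\ell_k(t)$ starts at zero and evolves in the same way, with one extra parent per generation. It is geometrically distributed with mean $|t|$.

**(F2) Half-planes.** In the strip between slices $t$ and $t+1$, let $\Gamma_t$ be the set of pairs $(i,j)$, $i,j\ge0$, such that $(t,i)$ is adjacent to $(t+1,j)$. This is a lattice path from $(0,0)$ with one horizontal or vertical step per triangle. Because $\xi$ is geometric, all steps of all the $\Gamma_t$ are independent fair coin tosses. The half-plane to the right of $\ell_0$ is therefore invariant in law under time translations. By (F1), the half-plane to the right of any $\ell_k$ has the same law.

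**(F3) Balls meet slices in intervals.** Let $\lambda$ be a timelike line through a vertex $p$. Then $d(p,\cdot)$ is nondecreasing along each slice as one moves away from $\lambda$.

To see this, let $u$ lie between $\lambda$ and $v$ on one slice, on the right of $\lambda$, say. The pointwise maximum of $\lambda$ and a timelike line through $u$ is again a timelike line through $u$, and any geodesic from $p$ to $v$ meets it. Following the line from the meeting point reaches $u$ in no more steps than the geodesic needs to reach $v$.

**(F4) Mass transport.** Let $f\ge0$ be a local function of a triangulation with two marked vertices. Then $\langle\sum_p f(o,p)\rangle=\langle\sum_p f(p,o)\rangle$. This holds for every local limit of uniformly rooted finite graphs [12].

## 3 Quantum Ricci curvature

Let $S_p^\delta$ be the set of vertices at distance exactly $\delta$ from $p$. The average sphere distance is

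$$\bar d(S_p^\delta,S_{p'}^\delta)=\frac1{|S_p^\delta|\,|S_{p'}^\delta|}\sum_{q\in S_p^\delta}\sum_{q'\in S_{p'}^\delta}d(q,q').$$

The profile in [3] is defined by giving equal weight to all pairs $(p,p')$ at distance $\delta$. The simulations there choose $p$ uniformly, and then $p'$ uniformly on $S_p^\delta$. By Appendix A, the infinite-volume limits of these two prescriptions are

$$P(\delta)=\frac{\big\langle\sum_{p'\in S_o^\delta}\bar d(S_o^\delta,S_{p'}^\delta)\big\rangle}{\delta\,\langle|S_o^\delta|\rangle},\qquad P_{\rm s}(\delta)=\frac1\delta\Big\langle\frac1{|S_o^\delta|}\sum_{p'\in S_o^\delta}\bar d(S_o^\delta,S_{p'}^\delta)\Big\rangle. \tag{1}$$

We also consider two variants. The timelike profile $P_{\rm t}$ is defined like $P_{\rm s}$, with $p'$ uniform among the vertices of $S_o^\delta$ on slice $\delta$. The profile $P_0(\delta)=\langle\bar d(S_o^\delta,S_o^\delta)\rangle/\delta$ for coinciding spheres is the one used in [5].

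The quantum Ricci curvature is extracted by normalising the profile at a reference scale $\delta_0$ beyond the lattice artefacts:

$$K(\delta;\delta_0)=1-P(\delta)/P(\delta_0).$$

Our reference spaces are planes with a norm $\|\cdot\|$ and unit ball $\Omega$. The *cone measure* on $\partial\Omega$ gives each arc a probability proportional to the area of the sector it spans. For independent $U,U',U''$ with this law, set

$$F_\Omega(e)=\langle\|e+U+U'\|\rangle,\qquad F_\Omega=\langle\|U+U'+U''\|\rangle .$$

The number $F_\Omega$ is the curvature profile of the normed plane, which does not depend on the radius. For a round disc it is the flat value $1.5746\ldots$ of [1].

**Theorem.**

**(a)** *Every sequence of radii tending to infinity has a subsequence $\delta_k$ and an associated normed plane with the following property. Whenever $\delta_k'/\delta_k$ tends to a finite positive limit,*

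$$P(\delta_k')\to F_\Omega,\quad P_{\rm s}(\delta_k')\to F_\Omega,\quad P_{\rm t}(\delta_k')\to F_\Omega((0,1)),\quad P_0(\delta_k')\to F_\Omega(0).$$

**(b)** *For each of the four profiles and every $\Lambda>1$,*

$$\lim_{\delta_0\to\infty}\ \max_{\delta_0/\Lambda\le\delta\le\Lambda\delta_0}|K(\delta;\delta_0)|=0 .$$

**(c)** *All limit points of $P(\delta)$ and $P_{\rm s}(\delta)$ as $\delta\to\infty$ lie in $[49/32,\,13/8]$.*

**(d)** *As $\delta\to\infty$, the ratio $|S_o^\delta|/\langle|S_o^\delta|\rangle$ tends to 1 in mean square, and $\langle|S_o^{\lfloor\lambda\delta\rfloor}|\rangle/\langle|S_o^\delta|\rangle\to\lambda$ for every $\lambda>0$.*

In the proofs the radius is called $n$, integer parts are omitted, and $C$ denotes constants that may change from line to line. "With high probability" means with probability tending to one as $n\to\infty$. For random quantities, $o(\cdot)$ is meant in probability. We write $x^\pm=\max(\pm x,0)$.

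## 4 The growth of geodesic balls

### 4.1 An exact Markov chain

For $|t|\le n$, let $R_n(t)$ be the largest $i$ with $d(o,(t,i))\le n$. In particular, $R_n(\pm n)=\tilde\ell_0(\pm n)$.

The value $R_{n+1}(t)$ is the largest label on slice $t$ adjacent to one of the vertices $(s,R_n(s))$, $|s-t|\le1$. So $R$ depends only on the paths $\Gamma_t$. By (F2), the right boundary of a ball centred anywhere on $\ell_k$, with labels counted from $\ell_k$, has the same law. We refer to this as *re-rooting*.

For $-n\le t<n$, follow $\Gamma_t$ until the first time $T_t(n)$ at which its position $(X,Y)$ satisfies both $X>R_n(t)$ and $Y>R_n(t+1)$. One coordinate has only just passed its target, so there is an integer $\eta=\eta_t(n)$ with

$$(X,Y)=\big(R_n(t)+1+\eta^-,\ R_n(t+1)+1+\eta^+\big). \tag{2}$$

We set $\eta_t(n)=+\infty$ for $t\ge n$, and $\eta_t(n)=-\infty$ for $t<-n$.

If the last step was horizontal, $Y$ is the label of the rightmost future neighbour of $(t,R_n(t))$. If it was vertical, that label is at most $R_n(t+1)$, and $\eta^+=0$. In both cases $Y$ is the larger of that label and $R_n(t+1)+1$. Together with the mirror statement for $X$, this gives

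$$R_{n+1}(t)-R_n(t)=1+G_t(n),\qquad G_t=\max(\eta_{t-1}^+,\eta_t^-),\qquad |t|\le n. \tag{3}$$

For integers $A,B\ge0$, run a fresh fair lattice path from the origin until $X>A$ and $Y>B$, and put $\Psi(A,B)=(Y-B)-(X-A)$. Set $\Psi(\infty,0)=+\infty$ and $\Psi(0,\infty)=-\infty$.

**Lemma 1.** *The configurations $\eta(n)$ form a Markov chain. With independent copies $\Psi_t$ of $\Psi$ at each step,*

$$\eta_t(n+1)=\Psi_t(A_t,B_t),\qquad A_t=(\eta_{t-1}^+-\eta_t^-)^+,\qquad B_t=(\eta_{t+1}^--\eta_t^+)^+, \tag{4}$$

*where the right-hand sides are evaluated at time $n$.*

*Proof.* We read the paths in stages. After stage $n$, the strips $-n\le t<n$ have been read up to $T_t(n)$. The two adjacent strips have been read up to the steps that fix $R_{n+1}(\pm(n+1))$. This information determines $R_{n+1}$. The choice of the next step to read depends only on steps already read, so the unread steps remain independent and fair.

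By (2) and (3), to reach its next stopping time $\Gamma_t$ needs $1+G_t-\eta_t^-=1+A_t$ further horizontal steps and $1+G_{t+1}-\eta_t^+=1+B_t$ further vertical steps. The path in strip $n$ stands at $(R_n(n)+1,R_{n+1}(n+1))$. It needs $1+G_n(n)=1+A_n$ horizontal steps and one vertical step, in agreement with $B_n=0$. Strip $-n-1$ is symmetric. In each case the new overshoot is $\Psi_t(A_t,B_t)$. ∎

By induction on $n$, all the finite quantities above have finite moments.

For a fixed path, $\Psi$ is nondecreasing in $A$ and nonincreasing in $B$. Indeed, raising $A$ can only increase a vertical overshoot or reduce a horizontal one. Wald's identities give

$$\langle\Psi(A,B)\rangle=A-B,\qquad \operatorname{Var}\Psi(A,B)=\langle\text{number of steps}\rangle\le2(A+B+2). \tag{5}$$

Two properties of the chain follow.

- **Order is preserved.** As a function of $\eta$, $A_t$ is nondecreasing and $B_t$ is nonincreasing. Two ordered configurations therefore stay ordered if they are updated with the same $\Psi_t$.
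- **The sum of the finite entries is conserved on average.** For $-n\le t<n$ we have $A_t-B_t=\eta_t+G_t-G_{t+1}$. The two new finite entries have conditional means $G_n$ and $-G_{-n}$, so the flux terms cancel in the sum.

The conditional mean of (4) is Godunov's scheme for a conservation law with flux $|\eta|$.

### 4.2 Monotonicity and concentration

**Lemma 2.** *Let $\alpha(t,n)$ be the mean at time $n$ of any one of $\eta_t$, $A_t$, $-B_t$, $-\eta_t^-$. Then*

$$\alpha(t-1,n)\le\alpha(t,n),\qquad \alpha(t-1,n)\le\alpha(t,n+1)\le\alpha(t+1,n).$$

*Proof.* The positions of the infinite entries alone imply that $\eta_{t-1}(0)\le\eta_t(0)$ and $\eta_{t-1}(0)\le\eta_t(1)\le\eta_{t+1}(0)$ for all $t$. The update rule preserves order and commutes with shifts of $t$. These inequalities between whole configurations therefore hold stochastically after $n$ further steps. Each of the four quantities is nondecreasing in $\eta$. ∎

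Let $W_t(n)$ be the value of $Y-X$ in (2), so that

$$R_n(t)-R_n(t+1)=\eta_t(n)-W_t(n). \tag{6}$$

Let $I$ be a set of strips, and list their steps in the order in which they are read. Then $\sum_{t\in I}W_t(n)$ is a simple random walk, stopped after $\sum_{t\in I}T_t(n)$ steps. In particular, $\langle W_t(n)\rangle=0$.

By (6) and Lemma 2, $\bar R_n(t):=\langle R_n(t)\rangle$ is concave in $t$. It is also even, so its maximum is

$$w_n:=\bar R_n(0)\ge n.$$

This increasing sequence will be our spatial unit of length.

**Lemma 3.** *For $|t|\le n$ and any $I\subset[-n,n]$,*

$$\operatorname{Var}\sum_{u\in I}G_u(n)\le Cnw_n,\qquad \operatorname{Var}R_n(t)\le Cnw_n .$$

*Proof.* Let $\Theta_n=\sum_tT_t(n)$. We bound the steps read in each stage by (5), using $A_t\le G_t$ and $B_t\le G_{t+1}$. The initial segments of the two outermost strips at stage $s$ add a mean of $4(s+1)$. Hence

$$\langle\Theta_n\rangle\le C\sum_{s<n}\sum_{|t|\le s}\langle1+G_t(s)\rangle\le C\sum_{|t|\le n}\bar R_n(t)\le Cnw_n. \tag{7}$$

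Let $\Phi$ be a function of $\eta(n)$ that changes by at most 1 when one entry changes by 1. Define $\Phi_s(\eta)=\langle\Phi\mid\eta(s)=\eta\rangle$. We claim that $\Phi_s$ has the same property.

Take two configurations at time $s$ that differ by 1 in one entry, and evolve them together. They stay ordered, and the mean of the sum of their differences stays equal to 1. Their mean $\ell^1$-distance at time $n$ is therefore 1, which proves the claim. This is a stochastic form of an observation of Crandall and Tartar [13].

Given $\eta(s)$, the entries of $\eta(s+1)$ are independent. Orthogonality of martingale increments, the Efron–Stein inequality and (5) now give

$$\operatorname{Var}\Phi=\sum_{s<n}\big\langle\operatorname{Var}\big(\Phi_{s+1}(\eta(s+1))\mid\eta(s)\big)\big\rangle\le\sum_{s<n}\sum_t\big\langle\operatorname{Var}\big(\eta_t(s+1)\mid\eta(s)\big)\big\rangle\le\langle\Theta_n\rangle .$$

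A unit change of $\eta_t$ affects only one of $\eta_t^\pm$, and hence only one $G_u$. So the bound applies to $\Phi=\sum_IG_u$.

For the second claim, (6) gives

$$R_n(t)=R_n(n)+\sum_{u=t}^{n-1}\eta_u(n)-\sum_{u=t}^{n-1}W_u(n).$$

The first term has variance $n(n+1)$ by (F1). The second is an admissible $\Phi$. The third has variance at most $\langle\Theta_n\rangle$ by Wald's identity. ∎

**Lemma 4.** *We have $w_n/n\to\infty$ and $w_{2n}\le Cw_n$.*

*Proof.* For the first claim we follow the subadditive approach of [8]. By (F1) and Kingman's theorem, $d(o,(0,k))/k$ converges almost surely to a constant $\mu$. The lines $\ell_0$ and $\ell_k$ merge by time $\varepsilon k$ with probability tending to $e^{-1/\varepsilon}>0$. In that event $d(o,(0,k))\le2\varepsilon k$. So $\mu\le2\varepsilon$ for every $\varepsilon>0$, and $\mu=0$. Hence $R_n(0)/n\to\infty$, and $w_n/n\to\infty$ by Fatou's lemma. Lemma 3 then shows that $R_n(0)/w_n\to1$ in probability.

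For the second claim put $k=100\,w_{3n}$, and suppose that $R_{4n}(0)\ge2k$. A geodesic from $o$ to $(0,2k)$ meets $\ell_k$, and one of its two pieces has length at most $2n$. Move from the meeting point along $\ell_k$ to a slice $t\in\{0,\pm n,\pm2n\}$, using at most $n$ steps. Then $(t,\ell_k(t))$ is within distance $3n$ of $o$ or of $(0,2k)$.

In the first case $R_{3n}(t)\ge\ell_k(t)$, and $\ell_k(t)\ge k/2$ with high probability by (F1). In the second case, re-rooting at $(t,\ell_k(t))$ gives a copy of the event $R_{3n}(-t)\ge k$. Markov's inequality yields

$$\Pr\big(R_{4n}(0)\ge2k\big)\le5\big(\tfrac1{50}+\tfrac1{100}\big)+o(1).$$

Since $R_{4n}(0)/w_{4n}\to1$, we obtain $w_{4n}\le4k=400\,w_{3n}$ for large $n$. Iteration and monotonicity finish the proof. ∎

The fluctuations in Lemma 3 are thus $o(w_n)$, for all radii of order $n$.

## 5 Distances and spheres at large scales

Give each vertex the rescaled coordinates

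$$z_n(t,i)=(i/w_n,\ t/n).$$

A *box* is a fixed bounded rectangle in these coordinates.

**Lemma 5.** *The maximal horizontal displacement inside a box, over all timelike lines, is $o(1)$ in rescaled coordinates.*

*Proof.* Let $k=O(w_n)$. By (F1), $\ell_k(t)$ is a martingale in each time direction, with variance $2|kt|$. The width $\tilde\ell_k-\ell_k$ is a submartingale with mean $|t|$. By Doob's inequalities and Lemma 4, both lines stay within $o(w_n)$ of $k$ for $|t|\le Cn$.

Apply this to a finite grid of values of $k$ with spacing $\varepsilon w_n$. A timelike line that crosses slice 0 between $k$ and $k'$ is trapped between $\ell_k$ and $\tilde\ell_{k'}$. One that crosses beyond a sufficiently wide grid misses the box. Now let $\varepsilon\to0$. ∎

### 5.1 Distances

We need an analogue of the shape theorem of first-passage percolation [14].

**Proposition 6.** *Every sequence $n\to\infty$ has a subsequence and a norm such that, for each box,*

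$$\max_{u,v\ \text{in the box}}\Big|\frac{d(u,v)}n-\|z_n(u)-z_n(v)\|\Big|=o(1). \tag{8}$$

*The norm is even in each coordinate, and $\|(1,0)\|=\|(0,1)\|=1$.*

*Proof.* **Step 1: equicontinuity.** Given $\varepsilon>0$, Lemma 4 provides $c>0$ with $w_{\varepsilon n}\ge3cw_n$. Consider the lines $\ell_k$ with $k$ a multiple of $cw_n$, and the slices whose time is a multiple of $\varepsilon n$. On such a slice, consecutive lines are $(c+o(1))w_n$ labels apart.

Re-root at each of the finitely many crossings in a slightly enlarged box, and apply Lemma 3. With high probability, every vertex between two consecutive lines on such a slice is within distance $\varepsilon n$ of the left line's vertex on that slice. Other vertices can be moved to these slices along timelike lines, with negligible horizontal displacement by Lemma 5.

Hence, with high probability, any two vertices in the box whose coordinates differ by at most $c/2$ horizontally and $\varepsilon$ vertically are within distance $7\varepsilon n$.

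**Step 2: convergence.** By Lemma 4 we can choose a subsequence along which

$$\rho(r,y)=\lim\bar R_{rn}(yn)/w_n$$

exists for all rational $r$ and $y$ with $|y|<r$. This limit is nondecreasing in $r$, and even and concave in $y$.

Fix a point $z$, a rational $y$, and an $x>0$ that is not one of the countably many values of $\rho$. Re-root at a vertex with coordinates $z+o(1)$. By Lemma 5, the vertex at relative position $(x,y)$ has coordinates $z+(x,y)+o(1)$. By (F3) and Lemma 3, its distance from the new root is, with high probability, at most $rn$ if $x<\rho(r,y)$, and greater than $rn$ if $x>\rho(r,y)$. The distance divided by $n$ therefore converges to

$$\varphi(x,y)=\inf\{r>|y|:\rho(r,y)>x\},$$

which does not depend on $z$.

By Step 1, $\varphi$ is finite and extends to a continuous function on the plane, and (8) holds with $\varphi$ in place of the norm. The function $\varphi$ is subadditive and even in each coordinate. It satisfies $\varphi(x,y)\ge|y|$, with equality at $x=0$.

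**Step 3: $\varphi$ is a norm.** For rational $r$ and $y$ with $|y|<r$,

$$\varphi(x,y)<r\ \Rightarrow\ |x|\le\rho(r,y),\qquad\quad |x|<\rho(r,y)\ \Rightarrow\ \varphi(x,y)\le r .$$

These implications show that $\varphi(1,0)=1$, because $\rho(1,0)=1$. They also show that the sublevel sets of $\varphi$ are bounded. By (F3), a ball of radius $O(n)$ about $o$ is thus contained in a box with high probability.

By concavity of $\rho(r,\cdot)$ and continuity of $\varphi$, the same implications give

$$\varphi\big(\tfrac12(z+z')\big)\le\max\big(\varphi(z),\varphi(z')\big).$$

Taking midpoints of geodesics and using compactness, we find for every $z$ a point $z_0$ with $\varphi(z_0)=\varphi(z-z_0)=\varphi(z)/2$. The last inequality then gives $\varphi(z/2)\le\varphi(z)/2$, and subadditivity gives the reverse.

It follows that $\varphi$ is midpoint convex, and hence convex. Along a ray, $\varphi(sz)/s$ is then nondecreasing and invariant under $s\mapsto2s$, so it is constant. Thus $\varphi$ is a norm. ∎

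From now on we work along a sequence for which (8) holds. Write the unit ball as

$$\Omega=\{(x,y):|y|\le1,\ |x|\le\rho(y)\},$$

where $\rho$ is continuous, even and concave, with $\rho(0)=1$. By (8) and Lemma 3,

$$R_{rn}(yn)/w_n\to r\rho(y/r),\qquad \bar R_{rn}(yn)/w_n\to r\rho(y/r), \tag{9}$$

locally uniformly for $|y|<r$, the first limit being in probability. In particular, $w_{rn}/w_n\to r$.

### 5.2 Spheres of a prescribed radius

Let $\sigma_n$ be the measure with mass $1/w_n$ at $z_n(q)$ for each $q\in S_o^n$. Let $\sigma_\Omega$ be the measure $|x\,dy-y\,dx|$ on $\partial\Omega$. It is the cone measure multiplied by $2\,\mathrm{area}(\Omega)$.

**Proposition 7.** *The measures $\sigma_n$ converge weakly in probability to $\sigma_\Omega$, and their total mass converges in mean square.*

*Proof.* Put $m=n-1$. On each slice $|t|\le m$, the sphere consists of a right interval $(R_m(t),R_n(t)]$, with $1+G_t(m)$ vertices, and a left interval.

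The slices $t=\pm n$ contribute $O(n)=o(w_n)$ vertices in mean square, by (F1), and can be ignored. Spatial reflection turns the left intervals into right intervals measured from $\tilde\ell_0$, and $\tilde\ell_0$ stays within $o(w_n)$ of $\ell_0$. It is therefore enough to treat the right intervals. Fix a small $\kappa>0$.

**Step 1: a pointwise bound.** Write $G_t=A_t+\eta_t^-$, and let $\alpha(t,s)=\langle A_t(s)\rangle$. Lemma 2 gives $\alpha(t,m)\le\alpha(t+j+u,m+j)$ for all $j,u\ge0$. Average this over $0\le j,u<\kappa n/4$, and use (7) and Lemma 4. The result is $\alpha(t,m)\le C_\kappa w_n/n$ for $|t|\le(1-\kappa/2)n$. The mirror argument bounds $\langle\eta_t^-(m)\rangle$. Thus

$$\langle G_t(m)\rangle\le C_\kappa w_n/n\qquad\text{for }|t|\le(1-\kappa/2)n. \tag{10}$$

**Step 2: away from the poles.** Let $I$ be the set of slices with $t/n\in[y_1,y_2]\subset[-1+\kappa,1-\kappa]$. Let $0\le j\le\varepsilon n$, with $\varepsilon<\kappa/2$. By Lemma 2, both $\alpha(t,m)$ and $\alpha(t,m+j)$ lie between $\alpha(t-j,m)$ and $\alpha(t+j,m)$. The resulting sum telescopes:

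$$\sum_{t\in I}|\alpha(t,m+j)-\alpha(t,m)|\le\sum_{t\in I}\big[\alpha(t+j,m)-\alpha(t-j,m)\big]\le C_\kappa\,\varepsilon w_n .$$

The same bound holds for $\langle\eta_t^-\rangle$, and hence for $\langle G_t\rangle$. We may therefore replace the radius $m$ by an average over the next $\varepsilon n$ radii. By (3) and (9),

$$\begin{aligned}\frac1{w_n}\sum_{t\in I}\langle1+G_t(m)\rangle&=\frac1{\varepsilon nw_n}\sum_{t\in I}\big[\bar R_{m+\varepsilon n}(t)-\bar R_m(t)\big]+O(\varepsilon)\\&=\int_{y_1}^{y_2}\frac{(1+\varepsilon)\rho\big(y/(1+\varepsilon)\big)-\rho(y)}{\varepsilon}\,dy+O(\varepsilon)+o(1).\end{aligned}$$

As $\varepsilon\to0$, the integral tends to $\int_{y_1}^{y_2}(\rho-y\rho')\,dy$. This is the $\sigma_\Omega$-measure of the corresponding arc. By Lemma 3, the random sum has the same limit as its mean. By (9), the vertices being counted lie within $o(1)$ of the arc.

**Step 3: a maximal estimate.** The curve $\partial\Omega$ may contain horizontal segments at $y=\pm1$, so the poles need a separate argument. We first show that

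$$\max_t\Big|\sum_{u=t}^{m-1}W_u(m)\Big|=o(w_n). \tag{11}$$

By (2) and (3), $T_u(m)\le R_n(u)+R_n(u+1)$. With high probability this is at most $Cw_n$ for all $u$. On that event, the sum of the $W_u$ over a block $I$ of strips is a simple random walk evaluated at a time at most $Cw_n|I|$. The probability that the event occurs and the sum exceeds $b$ in modulus is therefore at most $2\exp(-b^2/(2Cw_n|I|))$.

Subdivide the strips dyadically, so that generation $j$ has at most $2^j$ blocks, each of length at most $4n\,2^{-j}$. Use the threshold $b_j=\varepsilon w_n2^{-j/4}$ in generation $j$. The total failure probability is at most

$$\sum_{j\ge0}2^{j+1}\exp\big(-c\,\varepsilon^2\,2^{j/2}\,w_n/n\big),$$

with a constant $c>0$. This tends to zero by Lemma 4. Each sum in (11) uses at most one block per generation, and $\sum_jb_j\le C\varepsilon w_n$. This proves (11).

**Step 4: the poles.** Let $t_0=(1-\kappa)n$. For $t_0\le t\le m$, let $M(t)$ be the number of vertices in the right intervals on slices $t,\dots,m$, and put $M(m+1)=0$. Since $G_{u+1}=\eta_u+\eta_u^-+B_u$, eq. (6) gives

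$$M(t)=R_m(t-1)-R_m(m)+\sum_{u=t-1}^{m-1}W_u+\sum_{u=t-1}^{m-1}(1+\eta_u^-+B_u).$$

The term $R_m(m)$ and the first sum are $o(w_n)$, uniformly in $t$. The terms of the last sum are nonnegative. By Lemma 2, their means are at most the mean at $u=0$. By (10), this is at most $Cw_n/n$, with $C$ independent of $\kappa$.

Markov's inequality now shows that, with probability at least $1-C\sqrt\kappa-o(1)$,

$$|M(t)-R_m(t-1)|\le2\sqrt\kappa\,w_n\qquad\text{for all }t_0\le t\le m+1 .$$

Number the vertices in question $1,\dots,M(t_0)$, slice by slice from the top and from left to right within each slice. Those on slice $t$ have numbers $M(t+1)+j$ and labels $R_m(t)+j$. Number and label thus differ by at most $2\sqrt\kappa\,w_n$. By (9), $M(t_0)/w_n$ is within $2\sqrt\kappa+o(1)$ of $\rho(1-\kappa)$.

Letting $n\to\infty$ and then $\kappa\to0$, this part of $\sigma_n$ converges to Lebesgue measure on $[0,\rho(1)]\times\{1\}$. That is the restriction of $\sigma_\Omega$ to this segment, which may be a single point. The lower pole is symmetric. Together with Step 2, this proves weak convergence.

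Finally, the total mass has variance $o(1)$ by Lemma 3, so it also converges in mean square. ∎

## 6 Evaluating the curvature profiles

### 6.1 The direction-averaged profile

For any vertex $p$, define the measure $\sigma_{n,p}$ in the same way as $\sigma_n$, with $p$ as the root. Labels are then counted from the leftmost line through $p$. Call $p$ *good* if $\sigma_{n,p}$ is within $\varepsilon_n$ of $\sigma_\Omega$ in the bounded-Lipschitz distance, and *bad* otherwise. By Proposition 7 we can choose $\varepsilon_n\to0$ such that $o$ is good with high probability.

Mass transport and the Cauchy–Schwarz inequality give

$$\big\langle\#\{p'\in S_o^n:p'\text{ bad}\}\big\rangle=\big\langle|S_o^n|\,\mathbf 1_{\{o\text{ bad}\}}\big\rangle=o(w_n).$$

Hence only a fraction $o(1)$ of the vertices $p'\in S_o^n$ are bad.

All the spheres involved lie in a box with high probability. By Lemma 5, the coordinates based at $p'$ agree with $z_n(\cdot)-z_n(p')$ up to $o(1)$, uniformly in $p'$. For good $o$ and $p'$, eq. (8) and the symmetry of the cone measure give

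$$\frac1n\,\bar d(S_o^n,S_{p'}^n)=F_\Omega\big(z_n(p')\big)+o(1). \tag{12}$$

So even a single pair of spheres has the flat value, which depends only on the direction of their separation.

The left-hand side of (12) is at most 3. Averaging over $p'$ with Proposition 7 therefore gives $P_{\rm s}(n)\to F_\Omega$. Proposition 7 also shows that $|S_o^n|/\langle|S_o^n|\rangle\to1$ in mean square. The two weightings in (1) are thus asymptotically equal, and $P(n)\to F_\Omega$.

### 6.2 Timelike separation and coinciding spheres

Let $C^\pm$ be the parts of $S_o^n$ on the slices $\pm n$. By (F1), $\langle|C^\pm|^2\rangle=O(n^2)$ and $\Pr(|C^+|\le\varepsilon n)\le\varepsilon$.

By mass transport, the mean number of bad vertices in $C^+$ equals $\langle|C^-|\mathbf 1_{\{o\text{ bad}\}}\rangle=o(n)$. A uniform vertex $p'$ of $C^+$ is therefore good with high probability. It also satisfies $z_n(p')=(0,1)+o(1)$. Eq. (12) gives $P_{\rm t}(n)\to F_\Omega((0,1))$. Taking $p'=o$ in the same calculation gives $P_0(n)\to F_\Omega(0)$.

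Now let $n'/n\to\lambda\in(0,\infty)$. By (9), $w_{n'}/w_n\to\lambda$, so $z_{n'}=z_n/\lambda+o(1)$ on boxes. By homogeneity, (8) holds along $n'$ with the *same* norm. Everything after Proposition 6 therefore applies to $n'$ as well. This proves part (a) of the theorem.

Part (d) follows because $|S_o^n|/w_n$ and $|S_o^{n'}|/w_{n'}$ have the same mean-square limit, and every sequence has a subsequence of this kind. If (b) failed, there would be pairs $(\delta,\delta_0)$ with convergent ratio along which $K$ stays away from zero. Passing to a subsequence would contradict (a), since all the limits in (a) are positive.

### 6.3 The height of the plateau

Part (c) follows from (a) and a statement about normed planes.

**Lemma 8.** *For every normed plane, $49/32\le F_\Omega\le13/8$.*

*Proof.* Every norm on $\mathbb R^2$ can be written as $\|z\|=\int|\theta\cdot z|\,d\nu(\theta)$ for a positive measure $\nu$ [15]. Since $\|U\|=1$, it suffices to prove, for each $\theta\neq0$, that

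$$\tfrac{49}{32}\langle|\theta\cdot U|\rangle\le\langle|\theta\cdot(U+U'+U'')|\rangle\le\tfrac{13}8\langle|\theta\cdot U|\rangle .$$

Scale $\theta$ so that $a=|\theta\cdot U|$ has maximum 1. Let $b(s)$ be the length of the section of $\Omega$ by the line $\theta\cdot z=s$. This function is even and concave.

The sectors on which $a\le s$ are obtained from the part of $\Omega$ with $|\theta\cdot z|\le s$ by removing two triangles. Thus

$$H(s):=\Pr(a\le s)=\frac{2\int_0^sb-s\,b(s)}{2\int_0^1b},\qquad 0\le s<1 .$$

The density $(b-sb')/(2\int_0^1b)$ is nondecreasing and at least $1/2$. There may also be an atom at 1.

Let $a_1,a_2,a_3$ be independent copies of $a$. Averaging over the three independent signs gives

$$\langle|\theta\cdot(U+U'+U'')|\rangle=\tfrac32\langle a\rangle+\tfrac32J,\qquad J=\langle(a_1-a_2-a_3)^+\rangle .$$

It remains to show that $\langle a\rangle/48\le J\le\langle a\rangle/12$. Both bounds use the function $g(s)=s^3-s/2$. It has integral zero over $[0,1]$ and changes sign once, from negative to positive.

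For the lower bound, the density is at least $1/2$, so $J\ge\langle a^3\rangle/24$. Since the density is nondecreasing, $\langle g(a)\rangle\ge0$, that is, $\langle a^3\rangle\ge\langle a\rangle/2$. Hence $J\ge\langle a\rangle/48$.

For the upper bound, convexity gives $H(s')\le s'H(s-)/s$ for $s'<s$. Consequently

$$\langle(s-a_2-a_3)^+\rangle\le s\,H(s-)^2/6 .$$

Let $Q$ be the quantile function of $a$. It is concave, with $Q(0)=0$ and $H(Q(u)-)\le u$. Therefore $J\le\frac16\int_0^1u^2Q(u)\,du$. Since $Q(u)/u$ is nonincreasing, $\int_0^1g(u)\,Q(u)/u\,du\le0$. This says that $\int_0^1u^2Q\le\frac12\int_0^1Q$, and so $J\le\langle a\rangle/12$. ∎

The upper bound is attained by the $\ell^1$-norm. This completes the proof of the theorem.

## 7 Summary and conclusion

At large radius, the infinite-volume curvature profile of two-dimensional CDT is that of a flat normed plane. The quantum Ricci curvature between comparable scales tends to zero. Even between arbitrarily separated large scales, part (c) bounds the direction-averaged $|K|$ by $3/49+o(1)$. The profile stays in the range $[1.53,\,1.625]$ up to a vanishing error, far from the hyperbolic asymptote 3.

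This rules out a non-constant universal profile [3], and a nonzero quantum Ricci curvature [5], as scaling properties of the infinite-volume geometry. It answers the question in [3] about the time direction affirmatively. It also shows that sphere volumes are self-averaging and scale linearly between comparable radii, in line with the measurements in [6].

The theorem does not conflict with the Monte Carlo data, which concern finite radii. The small parameter in our fluctuation bounds is $(\delta/w_\delta)^{1/2}$. Since $w_{\lambda\delta}/w_\delta\to\lambda$, this parameter decays more slowly than any power of $\delta$. The lattice spacing thus remains visible over a very long range without any macroscopic scale being present. This suggests, although it does not prove, that $\delta\le40$ is far from the asymptotic regime.

We have not identified the norm or shown that it is the same along all subsequences. The theorem therefore allows the height of the plateau to drift slowly within the stated bounds. We have given no rate of convergence and have not treated the dual link distance. Finally, we take the volume to infinity before the radius, so spheres that wrap around the torus are outside the scope of the result.

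## Appendix A

We show that, for fixed $\delta$ and $\tau>8\delta+2$, the torus profiles converge to those of Sec. 3 as $N_2\to\infty$. Let $N_0=N_2/2$ be the number of vertices and $L_t$ the lengths of the slices. Equip the torus with uniformly chosen orientations of space and time.

**Slice lengths.** The number of triangulated strips with boundary lengths $L,L'$ and a marked vertex on each boundary is $\frac{LL'}{L+L'}\binom{L+L'}{L}$. Gluing such strips and dividing by $\prod_tL_t$ reproduces the weights $1/C_T$, up to a constant. Given the lengths, the strips are therefore independent and uniform, with uniform relative rotations.

Up to the constant $2^{N_2}$ and factors polynomial in $N_0$, a sequence of lengths has weight

$$\prod_t\Pr\big(\mathrm{Bin}(L_t+L_{t+1},\tfrac12)=L_t\big).$$

This product is at least an inverse polynomial for the most nearly equal lengths. By Hoeffding's inequality, it is at most $2\exp(-cN_0^{1/3})$ if some $|L_t-L_{t+1}|$ exceeds $N_0^{2/3}$. There are only polynomially many sequences. We may thus restrict to $|L_t-L_{t+1}|\le N_0^{2/3}$ for all $t$, an event of probability tending to one.

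**Local convergence.** Given the lengths, the numbers of future neighbours, each reduced by one, form a uniform composition of $L_{t+1}$ into $L_t$ nonnegative parts. Since $L_{t+1}/L_t\to1$, any fixed number of parts converge to independent copies of $\xi$, with uniformly exponential tails. The same holds for past neighbours. In particular, the configurations excluded by the simplicial manifold conditions have vanishing probability.

It follows that the ball of radius $4\delta$ about a uniform vertex converges in law to that of the CDT plane. Two independent uniform roots explore disjoint bounded portions of the strips with probability tending to one, so their balls are asymptotically independent. Since $\tau$ can be arbitrarily large, the plane is a local limit of finite graphs, as required for (F4).

**The profiles.** The ball of radius $4\delta$ about $p$ determines $\bar d(S_p^\delta,S_{p'}^\delta)$ for all $p'\in S_p^\delta$ and for $p'=p$. The profiles $P_{\rm s}$, $P_{\rm t}$ and $P_0$ are means of bounded functions of this ball, so they converge.

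The pair-weighted profile is the mean of a ratio of two averages over $p$, whose summands are bounded by $3\delta|S_p^\delta|$. The size $|S_p^\delta|$ is at most the number of walks of length $\delta$ from $p$. Hence $\sum_p|S_p^\delta|^2$ is at most the total number of walks of length $2\delta$. By Hölder's inequality for the stationary random walk, this number is at most $\sum_p\deg(p)^{2\delta}$, whose mean is $O(N_0)$.

The summands are therefore uniformly integrable. Together with the asymptotic independence of two roots, this shows that both averages converge in probability to their means in the plane. Their normalised ratio is bounded by 3, so its mean converges to $P(\delta)$.
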